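\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defi}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\pgl}{\mathfrak{pgl}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\AAut}{\mathbf{Aut}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Der}{\operatorname{Der}}
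\newcommand{\Int}{\operatorname{Int}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{{\bar{0}}}
\newcommand{\bo}{{\bar{1}}}
\numberwithin{equation}{section}

\begin{document}

\title[Gradings on $Q(n)$ over an arbitrary field]{Group gradings on the Lie and Jordan superalgebras $Q(n)$ over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B70; Secondary 17B50, 17C70, 16W50}
\keywords{Group grading, fine grading, queer superalgebra, automorphism group scheme, real form}

\begin{abstract}
Let $Q$ be any form of the Lie or Jordan superalgebra $Q(n)$, $n\ge 2$, over any field. We determine the gradings on $Q$ by arbitrary groups up to isomorphism, and the fine gradings up to equivalence, in terms of gradings on the even part. The characteristic may divide $n+1$ or be equal to $2$. This yields explicit classifications over all algebraically closed fields and for all real forms.
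\end{abstract}

\maketitle

\section{Introduction}\label{se:intro}

Gradings by abelian groups on the classical simple Lie algebras are well understood over algebraically closed fields of characteristic different from $2$; see \cite{BK,Eld} and the monograph \cite{EK}, which also treats Jordan algebras. For the real forms, $G$-gradings were classified in \cite{BKR} (apart from type $D_4$) and fine gradings in \cite{EKR}. Gradings by finite cyclic groups have recently been classified in all characteristics \cite{KY}.

Among the classical Lie superalgebras, the series $Q$ was the first whose gradings were all determined. Bahturin, Dos Santos, Hornhardt and Kochetov \cite[Theorems 5.1, 5.4 and 5.7]{BDHK} classified abelian group gradings on the Lie and Jordan superalgebras $Q(n)$, $n\ge 2$, over an algebraically closed field whose characteristic is not $2$ and, in the Lie case, does not divide $n+1$. The series $P$ was treated next \cite{DHK}. Over algebraically closed fields of characteristic $0$, all the classical series, including $Q$, are now covered by \cite{HK}, and the exceptional cases by \cite{AKY}. As far as we know, the hypotheses of \cite{BDHK} have not been weakened.

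In this paper we remove all of them. Let $\F$ be any field and let $Q$ be any $\F$-form of the Lie or Jordan superalgebra $Q(n)$, $n\ge2$. The support of every group grading on $Q$ is commutative, and the $G$-gradings on $Q$ correspond to the pairs $(\Gamma,d)$, where $\Gamma$ is a $G$-grading on the even part and $d\in G$ is a square root of an element $h$ attached to $\Gamma$ (Theorem~\ref{th:extension}). We solve the isomorphism problem in Theorem~\ref{th:iso} and describe the fine gradings up to equivalence in Theorem~\ref{th:fine}. Over a general field, these results are reductions to the even part. We make them explicit for algebraically closed fields in the missing characteristics (Corollary~\ref{cor:closed}) and for all real forms (Corollary~\ref{cor:real}). The criteria of \cite{BDHK} change when $-1$ is not a square. The one for isomorphism fails over $\R$. The one for equivalence of fine gradings fails over $\mathbb{Q}(\sqrt{-3})$ (Example~\ref{ex:fail}), but we prove that it holds for every real form.

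The parametrization by pairs $(\Gamma,d)$ is due to \cite{BDHK}. The proof given there identifies the odd part with the adjoint module of the even part, which is impossible if the characteristic is an odd divisor of $n+1$. It also uses characters with value $-1$, which are of no help in characteristic $2$. We compute the automorphism group scheme of $Q$ instead (Theorem~\ref{th:aut}). In characteristic $0$ this goes back to \cite{Ser,GP}, and the passage to associative superalgebras is in the spirit of \cite{HK}.

We now fix the terminology. The ground field $\F$ has characteristic $p\ge0$ and algebraic closure $\Fb$, and all algebras are finite-dimensional. Parity is indicated by the superscripts $\bz$ and $\bo$, and ideals and homomorphisms are required to respect it. A \emph{form} of an algebra $A$ is an algebra that becomes isomorphic to $A$ over $\Fb$. The identity element of a group is denoted by $e$.

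\begin{defi}
A \emph{$G$-grading} on a superalgebra $A$ is a decomposition $\Gamma: A=\bigoplus_{g\in G}A_g$ such that $A^\bz$ and $A^\bo$ are graded subspaces and $A_gA_k\subseteq A_{gk}$ for all $g,k\in G$. Any further operations must respect degrees in the same way. The \emph{support} is $\{g\mid A_g\neq0\}$. Two $G$-gradings are \emph{isomorphic} if some automorphism takes each component of the first onto the component of the second of the same degree. Two group gradings are \emph{equivalent} if some automorphism takes the components of the first onto those of the second, regardless of degrees.
\end{defi}

For abelian $G$ and a grading $\Gamma$ on a vector space, the \emph{shift} $\Gamma^{[d]}$ is obtained by multiplying all degrees by $d\in G$. The terms \emph{fine} (admitting no proper refinement) and \emph{universal group} refer to the class of abelian group gradings. For $Q$ this is no restriction, by Proposition~\ref{prop:abelian}.

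Let $\AAut(A)$ be the automorphism group scheme of $A$, and let $G^D$ be the diagonalizable group scheme with character group $G$. A representation of $G^D$ is the same as a $G$-graded space. We use the following facts, valid over any field (see \cite[\S1.4]{EK}).
\begin{itemize}
\item[(A)] The $G$-gradings $\Gamma$ on $A$ correspond bijectively to the morphisms $\eta_\Gamma\colon G^D\to\AAut(A)$. Isomorphism of gradings corresponds to conjugation by $\Aut(A)$.
\item[(B)] The fine gradings on $A$ correspond bijectively to the maximal diagonalizable subgroupschemes of $\AAut(A)$. The universal group is the character group, and equivalence corresponds to conjugation by $\Aut(A)$.
\end{itemize}

\section{Lie and Jordan superalgebras of type $Q(n)$}\label{se:Q}

Let $n\ge2$. Put $m=n+1$ in the Lie case and $m=n$ in the Jordan case. Let $(B,\tau)$ be a central simple algebra of degree $m$ with unitary involution \cite[\S2.B]{KMRT}, that is, a form of $M_m\times M_m^\op$ with the exchange involution. Its center $K$ is a quadratic \'etale algebra. Choose $0\ne z\in K$ with $\tau(z)=-z$. If $p\ne2$, then $K=\F\oplus\F z$ and $z^2\in\F^\times$. If $p=2$, then $z\in\F^\times$. Consider the associative superalgebra
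\[
A=B\oplus uB,\qquad u\text{ odd and central},\qquad u^2=z.
\]
In the \emph{split case}, $B=M_m\times M_m^\op$ and $z=(1,-1)$. Projection onto the first factor then identifies each of $\Sym(B,\tau)$ and $\Skew(B,\tau)$ with $M_m$ and turns the relation for $u$ into $u^2=1$. The matrix units are denoted by $E_{ij}$.

\subsection{The Lie superalgebras}
Let $\frs=\Skew(B,\tau)$, and let $\frs_0\subseteq\frs$ consist of the elements of reduced trace zero. If $p\neq2$, we put $Q(B,\tau,z)=(\frs\oplus u\frs_0)/\F z$, with the bracket induced by the supercommutator of $A$:
\[
[a,b]=ab-ba,\qquad [a,ub]=u(ab-ba),\qquad [ua,ub]=z(ab+ba).
\]
The split case is $Q(n)=\pgl_m\oplus u\,\Sl_m$. If $p\mid m$, then $u$ spans a trivial submodule of the odd part, which is therefore neither simple nor isomorphic to the even part.

If $p=2$, a Lie superalgebra carries, in addition, a squaring map on its odd part, and the simple member of the series is the queerification of $\psl_m$ introduced in \cite{BLLS}. Let $L$ be any form of $\psl_m$, for example $\frs_0/(\frs_0\cap\F)$. For $a\in L$ there is a unique $a^{[2]}\in L$ with $\ad a^{[2]}=(\ad a)^2$. For $z\in\F^\times$, put $Q(L,z)=L\oplus uL$, where
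\[
[a,ub]=u[a,b],\qquad [ua,ub]=z[a,b],\qquad (ua)^2=z\,a^{[2]}.
\]
Then $Q(n)=Q(\psl_m,1)$. We call the Lie case with $p=2$ and $m=4$ \emph{exceptional}.

\subsection{The Jordan superalgebras}
Put $Q(B,\tau,z)=\Sym(B,\tau)\oplus u\Sym(B,\tau)$, with the product $x\circ y=xy+(-1)^{ij}yx$ for $x\in A^i$, $y\in A^j$. In particular, $ua\circ ub=z(ab-ba)$. The split case is $Q(n)=M_n\oplus uM_n$.

If $p=2$, we regard this as a quadratic Jordan superalgebra (cf.\ \cite{Kin}). The operations are the unit $1$, the operators $U_ax=axa$ for even $a$, and the triple product $\{x,y,w\}=xyw+wyx$; note that $x\circ y=\{x,1,y\}$. A grading must then satisfy $1\in Q_e$, $U_aQ_k\subseteq Q_{gkg}$ for $a\in Q^\bz_g$, and $\{Q_g,Q_k,Q_l\}\subseteq Q_{gkl}$. If $p\ne2$, the operators $U_a$ are expressed through $\circ$.

\subsection{Preliminary results}
Let $Q$ be any of the superalgebras just constructed. It is a form of $Q(n)$, and we will see in Proposition~\ref{prop:forms} that there are no other forms. In the next three proofs we extend scalars to $\Fb$ and assume that $Q$ is split.

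\begin{lemma}\label{lem:simple}
In the Lie case, the bracket of $Q$ has no ideals other than $0$ and $Q$.
\end{lemma}

\begin{proof}
For $p=2$ this follows from the simplicity of $\psl_m$, $m\ge3$. Let $p\ne2$ and let $I\ne0$ be an ideal. Since $[u,uE_{12}]=2E_{12}$, it contains $a$ or $ua$ for some nonscalar matrix $a$. The diagonal matrices act on the $E_{ij}$, $i\ne j$, with distinct nonzero weights, so $I$ contains some $E_{ij}$ or $uE_{ij}$. Commuting with matrix units gives $Q^\bo\subseteq I$. Finally, $[Q^\bo,Q^\bo]=Q^\bz$, because it contains all $E_{ij}$ and $E_{ii}+E_{jj}$ with $i\neq j$.
\end{proof}

The next result is standard for simple Lie algebras \cite[Proposition 1.12]{EK}. It fails for simple Jordan algebras of bilinear forms, such as the even part of the Jordan superalgebra $Q(2)$.

\begin{prop}\label{prop:abelian}
The support of any group grading on $Q$ generates an abelian group.
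\end{prop}

\begin{proof}
Homogeneous elements will be nonzero and either even or odd. If two of them have nonzero bracket or nonzero product $\circ$, then their degrees commute.

\emph{Lie case.} Fix $k$ in the support. Let $Q'$ be the sum of the $Q_g$ with $gk=kg$, and let $Q''$ be the sum of the other components. Then $[Q',Q'']\subseteq Q''$, so $\{x\in Q'\mid[x,Q'']=0\}$ is an ideal by the Jacobi identity. It contains $Q_k$, so $Q''=0$ by Lemma~\ref{lem:simple}.

\emph{Jordan case.} The subspace $\F u=\{y\in Q^\bo\mid y\circ Q^\bo=0\}$ is graded. Let $d=\deg u$.

Suppose $p\ne2$. Since $a\circ u=2ua$, the element $d$ commutes with the degree $g$ of every homogeneous $a\in M_m$, and $\deg ua=gd$. So it suffices to consider $Q^\bz$. If $a,b\in M_m$ have degrees $g,k$, then $2ab=a\circ b+ua\circ ub$. Hence $ab\in Q_{gk}+Q_{gkd^2}$, and $ab\ne0$ implies $gk=kg$. For arbitrary homogeneous $a,b$, choose $c\in M_m$ of some degree $l$ with $acb\ne0$. Then $k$ commutes with $l$ and with one of $gl$, $gld^2$. Hence it commutes with $g$.

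Suppose $p=2$, so that $x\circ y$ is the commutator $[x,y]$. Assume that $x,y$ have degrees $g,k$ with $gk\ne kg$. Then $xy=yx$. For $w$ of degree $l$, we get $\{x,y,w\}=\{y,x,w\}\in Q_{gkl}\cap Q_{kgl}=0$, so $xy$ is central. Therefore
\[
xwy+ywx=[[x,w],y]=[x,[w,y]].
\]
If this were nonzero, $k$ would commute with $gl$ and $l$, hence with $g$. Thus $xwy=ywx$ for all $w$. Writing $x=u^ia$ and $y=u^jb$ with $a,b\in M_m$, we conclude that $a$ and $b$ are proportional. As $g\ne k$, we may assume $x=a$ and $y=ua$. As $g\ne e$, the matrix $a$ is not scalar, so $[a,w]\ne0$ for some even $w$ of some degree $l$. Now $[y,w]=\{u,a,w\}=\{a,u,w\}\ne0$ gives $k=dg=gd$. So $k$ commutes with $g$, a contradiction.
\end{proof}

The even part acts on $Q^\bo$ by the operators $\ad a$ in the Lie case, and by the operators $x\mapsto a\circ x$ and $U_a$ in the Jordan case. The span of these operators is compatible with extension of scalars to any commutative $\F$-algebra, and hence so is their commutant.

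\begin{lemma}\label{lem:schur}
The endomorphisms of the $Q^\bz$-module $Q^\bo$ are the scalars.
\end{lemma}

\begin{proof}
Let $f$ be an endomorphism. In the Lie case with $p=2$, the module is simple. In the Lie case with $p\ne2$, the map $f$ preserves the weight space $\F uE_{12}$, which generates the module. In the Jordan case, identify $Q^\bo$ with $M_m$ and put $c=f(1)$. The commutator of the multiplications by $a$ and $b$ is $\ad[a,b]$. Hence $c$ commutes with $\Sl_m$ and is scalar. Then $f(a^2)=f(U_a1)=ca^2$, and $M_m$ is spanned by idempotents.
\end{proof}

\section{Automorphism group schemes}\label{se:aut}

Let $\bH=\AAut(B,\tau)$. Over $\Fb$, this is the smooth group scheme $\PGL_m\rtimes\Z/2\Z$, where the second factor is constant. Most cases of the following proposition are known; see \cite[\S3.1 and \S5.6]{EK} and \cite{KY}, and \cite{Ste,Hog} for the groups of points. We give a proof that also covers $\pgl_m$ with $p\mid m$, including $p=m=3$. In the Lie case with $p=2$, we take $Q^\bz=\frs_0/(\frs_0\cap\F)$ here.

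\begin{prop}\label{prop:even}
The natural morphism $\bH\to\AAut(Q^\bz)$ is a closed embedding. Outside the exceptional case, it is an isomorphism.
\end{prop}

\begin{proof}
We may assume $\F=\Fb$.

\emph{Jordan case.} Let $\cC$ be a commutative $\F$-algebra. An element of $\bH(\cC)$ amounts to an idempotent $f\in\cC$, an automorphism of $M_m(f\cC)$ and an anti-automorphism of $M_m((1-f)\cC)$. It acts on $Q^\bz\otimes\cC=M_m(\cC)$ as the sum of these two maps, and this sum determines $f$. Conversely, by \cite[Theorem 7]{JR}, an additive map from $M_m(\cC)$, $m\ge2$, to a ring that preserves $a^2$ and $aba$ is the sum of a homomorphism $\varphi'$ and an anti-homomorphism $\varphi''$ whose images annihilate each other. If the map is a $\cC$-linear Jordan automorphism $\varphi$, then $f=\varphi'(1)$ is a central idempotent and $\varphi'=f\varphi$. So $\varphi$ comes from $\bH(\cC)$.

\emph{Lie case.} Put $L=Q^\bz$. Since $m\ge3$, a scalar matrix of rank at most $2$ is zero. So if $[x,E_{ij}]$ is scalar for all $i\ne j$, then $x$ is scalar. Thus the differential $\pgl_m\to\Der(L)$ is injective, and $L$ has zero center. For the same reason, an element of $\bH(\F)$ acting trivially on $L$ fixes the matrices $E_{ij}$, $i\ne j$. It cannot act as $-\sigma$ for an anti-automorphism $\sigma$, since $\sigma(E_{13})=\sigma(E_{23})\sigma(E_{12})$ would read $-E_{13}=0$. So it is inner, and hence trivial. This proves the first assertion.

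Exclude the exceptional case. We claim that $\Der(L)=\ad\pgl_m$. Grade $L$ by $\Z^m$ with $\deg E_{ij}=\epsilon_i-\epsilon_j$, and let $\delta\ne0$ be a derivation of degree $\nu$. Then $\nu$ is a difference of two degrees of $L$. If $x\in L$ is represented by a diagonal matrix, then
\[
\nu(x)\,\delta=[\ad x,\delta]=-\ad\delta(x).
\]
So $\delta$ is inner unless $\nu(x)=0$ for all such $x$, which we now assume.

If $p\ne2$, all diagonal matrices are available. Then all $\nu_i$ vanish in $\F$, and $|\nu_i|\le2$ gives $\nu=0$. If $p=2$, the traceless diagonal matrices are available, so all $\nu_i$ have the same parity. Since $m\geq 3$ and $m\ne4$, this leaves $\nu=0$ and $\nu=2(\epsilon_i-\epsilon_j)$. In the latter case, $\delta$ vanishes on all components other than $\F E_{ji}$. But $E_{ji}=[E_{jk},E_{ki}]$ for a third index $k$, so $\delta=0$, a contradiction.

Thus $\nu=0$, and $\delta(E_{ij})=a_{ij}E_{ij}$ with $a_{ik}=a_{ij}+a_{jk}$ for distinct $i,j,k$. These equations imply $a_{ij}+a_{ji}=0$ and then $a_{ij}=a_i-a_j$ for suitable $a_i\in\F$. After subtracting $\ad\operatorname{diag}(a_1,\dots,a_m)$, we have $\delta(E_{ij})=0$ for all $i\neq j$. For diagonal $x$, the element $\delta(x)$ then commutes with all these $E_{ij}$, so it is zero. The claim follows.

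Hence $\AAut(L)$ has the same Lie algebra as its smooth subgroupscheme $\bH$. It is therefore smooth, with identity component $\PGL_m$. Any $\varphi\in\Aut(L)$ normalizes $\PGL_m$, and every automorphism of the algebraic group $\PGL_m$ is a conjugation by an element of $\bH(\F)$. So, modulo $\bH(\F)$, we may assume that $\varphi$ centralizes $\PGL_m$. Then $\ad\varphi(x)=\varphi(\ad x)\varphi^{-1}=\ad x$ for all $x\in L$, and $\varphi=\mathrm{id}$.
\end{proof}

In the exceptional case, $\AAut(\psl_4)$ is the automorphism group scheme $\mathbf{PGSp}_6$ of $M_6$ with the symplectic involution, by Castillo-Ramirez and Elduque \cite[Theorems 15 and 17]{CE}.

In all cases, $\AAut(Q^\bz)$ has a representation $\psi\mapsto\underline{\psi}$ on $Q^\bo$, given by $\underline{\psi}(ub)=u\psi(b)$. In the Lie case with $p\ne2$, we use Proposition~\ref{prop:even} to regard $\psi$ as an automorphism of $(B,\tau)$. There is also a character
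\[
\eps\colon\AAut(Q^\bz)\to\Gm,\qquad \psi(z)=\eps(\psi)z.
\]
It satisfies $\eps^2=1$, and it is trivial if $p=2$, since $z$ is then a scalar.

\begin{thm}\label{th:aut}
The map $(\psi,\lambda)\mapsto\psi\oplus\lambda\underline{\psi}$ is an isomorphism of group schemes
\[
\{(\psi,\lambda)\in\AAut(Q^\bz)\times\Gm\mid\lambda^2=\eps(\psi)\}\longrightarrow\AAut(Q).
\]
\end{thm}

\begin{proof}
Consider points with values in a commutative algebra $\cC$. If $\lambda^2=\eps(\psi)$, then $\psi$ extends to an automorphism of $A\otimes\cC$ with $u\mapsto\lambda u$, which induces $\psi\oplus\lambda\underline{\psi}$ on $Q\otimes\cC$. For $Q(L,z)$, this map is an automorphism directly from the definition.

Conversely, let $\varphi$ be an automorphism of $Q\otimes\cC$, with restrictions $\psi$ and $\varphi_\bo$ to the even and odd parts. Then $\underline{\psi}^{-1}\varphi_\bo$ commutes with the action of $Q^\bz$. By Lemma~\ref{lem:schur}, it is a scalar $\lambda\in\cC^\times$. Let $\mu\colon Q^\bo\times Q^\bo\to Q^\bz$ be the product. The formulas of Section~\ref{se:Q} give $\psi\mu(x,y)=\eps(\psi)\,\mu(\underline{\psi}x,\underline{\psi}y)$. As $\varphi$ is an automorphism, we also have $\psi\mu(x,y)=\lambda^2\mu(\underline{\psi}x,\underline{\psi}y)$. Since $\mu$ is nonzero and defined over $\F$, it follows that $\lambda^2=\eps(\psi)$.
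\end{proof}

\begin{prop}\label{prop:forms}
Every form of $Q(n)$ is isomorphic to one of the superalgebras $Q(B,\tau,z)$ or $Q(L,z)$ of Section~\ref{se:Q}.
\end{prop}

\begin{proof}
Let $Q'$ be a form. There is a superalgebra $Q$ from Section~\ref{se:Q} with the same even part. This is clear in the Lie case with $p=2$, and otherwise it follows from Proposition~\ref{prop:even} by descent. Choose an isomorphism $\varphi\colon Q'\otimes\Fb\to Q\otimes\Fb$. By Theorem~\ref{th:aut}, every automorphism of the even part extends over $\Fb$, so we may assume that $\varphi$ is the identity on the even part. By Lemma~\ref{lem:schur}, the space of module maps $Q'^{\,\bo}\to Q^\bo$ becomes the line $\Fb\varphi_\bo$ after extension of scalars. Hence $\lambda\varphi_\bo$ is defined over $\F$ for some $\lambda\in\Fb^\times$. Identify the odd parts by this map. Then the operations of $Q'$ are those of $Q$, except that the ones with at least two odd arguments (including squaring) are multiplied by $c=\lambda^{-2}$. Thus $c\in\F^\times$, and $Q'$ is obtained from $Q$ by replacing $z$ with $cz$.
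\end{proof}

\section{Gradings on the even part}\label{se:even}

In this section $G$ is abelian. Outside the exceptional case, Proposition~\ref{prop:even} identifies the gradings on $Q^\bz$ with those on $(B,\tau)$, and this identification respects isomorphism, fineness and equivalence.

\begin{defi}\label{def:h}
Let $\Gamma$ be a $G$-grading on $Q^\bz$. Its \emph{distinguished element} is the character $h=\eps\circ\eta_\Gamma$ of $G^D$, regarded as an element of $G$. We denote by $\underline{\Gamma}$ the grading on $Q^\bo$ defined by the composition of $\eta_\Gamma$ with $\psi\mapsto\underline{\psi}$.
\end{defi}

Thus $h=\deg z$, $h^2=e$, and $h=e$ whenever $p=2$. For $p\ne2$, the grading $\underline{\Gamma}$ is the restriction of the grading on $B$ to $\frs_0$ or $\Sym(B,\tau)$, transported by $b\mapsto ub$. Except in the Lie case with $p$ an odd divisor of $m$, it is simply a copy of $\Gamma$. These notions therefore extend those of \cite{BK,BDHK}.

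\subsection{Characteristic $2$}
Let $\F$ be algebraically closed with $p=2$. We recall the classification of gradings on $M_m$ from \cite[\S2.3]{EK}. Up to isomorphism, $G$-gradings correspond to triples $(T,\beta,\kappa)$, where $T\subseteq G$ is a subgroup of odd order, $\beta$ is a nondegenerate alternating bicharacter on $T$, and $\kappa\colon G/T\to\Z_{\ge0}$ is a function, taken up to translation, with $\sqrt{|T|}\sum_x\kappa(x)=m$. The opposite algebra corresponds to $(T,\beta^{-1},\kappa^-)$, where $\kappa^-(x)=\kappa(x^{-1})$. Up to equivalence, fine gradings correspond to the isomorphism classes of abelian groups $P$ whose order is an odd divisor of $m$. Their universal groups are $P\times P\times\Z^{m/|P|-1}$.

\begin{prop}\label{prop:two}
Every $G$-grading on $Q^\bz$ is isomorphic to one induced from $M_m$. Two gradings on $M_m$ induce isomorphic gradings on $Q^\bz$ if and only if they are isomorphic or anti-isomorphic. The fine gradings on $Q^\bz$ have the same classification and the same universal groups as those on $M_m$.
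\end{prop}

\begin{proof}
The constant group $\Z/2\Z$ is not diagonalizable in characteristic $2$, so every morphism $G^D\to\bH$ factors through $\PGL_m$. Outside the exceptional case, all the assertions now follow from (A), (B) and Proposition~\ref{prop:even}. Here we note that inequivalent fine gradings on $M_m$ have nonisomorphic universal groups, so they remain inequivalent under $\bH(\F)$.

In the exceptional case, a grading on $\psl_4$ corresponds to a grading on $M_6$ preserved by the symplectic involution. Its bicharacter satisfies $\beta=\beta^{-1}$, and $|T|$ is odd, so $T$ is trivial. Hence the grading comes from a grading on $\F^6$, for which the alternating form is homogeneous \cite[Theorem 3.1(1)]{EKR}. Splitting off homogeneous hyperbolic planes gives a homogeneous symplectic basis. Thus every morphism $G^D\to\mathbf{PGSp}_6$ factors through a maximal torus. In particular, there is one fine grading up to equivalence, with universal group $\Z^3$, just as for $M_4$.

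The diagonal torus $\bS$ of $\PGL_4$ has dimension $3$, so it is maximal in $\mathbf{PGSp}_6$. Hence every grading is isomorphic to one with $\eta_\Gamma(G^D)\subseteq\bS$, which is induced from $M_4$. Two such morphisms are conjugate if and only if they are conjugate under the Weyl group of $\bS$ \cite[Proposition 4.22]{EK}. This group has type $C_3$ and order $48$. The normalizer of $\bS$ in $\bH(\F)$ already induces the group $S_4\times\{\pm1\}$ of order $48$. So conjugate morphisms are conjugate under $\bH(\F)$.
\end{proof}

\subsection{The real case}
Let $\F=\R$. We scale $z$ so that $z^2=\pm1$; then $K=\R\times\R$ or $K=\C$, respectively. We need to know how gradings behave under the $K$-linear automorphisms of $(B,\tau)$, which are those with $\eps=1$.

Fix a $G$-grading on $(B,\tau)$. If $z^2=1$ and $h=e$, then $B=R\times R^\op$ for a graded central simple algebra $R$, and $K$-linear isomorphisms amount to isomorphisms of $R$. Such $R$ are classified in \cite{BKR}.

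In all other cases $B$ is graded-simple. By \cite[\S3.1 and Theorem 3.1]{EKR}, we then have $B=\End_D(V)$, where $D$ is a graded-division algebra with center $K$ and $V$ is a graded right $D$-module. Moreover, $\tau$ is adjoint to a nondegenerate form $f\colon V\times V\to D$, homogeneous of some degree $g_0$, which is hermitian or skew-hermitian with respect to a degree-preserving involution $\tau_0$ of $D$. Multiplying by $z$ if necessary, we make $f$ hermitian. By the same theorem, $(\tau_0,f)$ is unique up to $(\Int(c)\tau_0,cf)$ with $c$ homogeneous, and $\tau_0$ may be taken to be any degree-preserving involution with $\tau_0(z)=-z$. Let $T$ be the support of $D$.

Every real graded-division algebra $D$ has a canonical involution. For homogeneous $x\neq0$, let $|x|$ be the absolute value of the determinant of left multiplication by $x$, raised to the power $1/\dim D$. This is multiplicative and extends the usual absolute value on $D_e\in\{\R,\C,\HH\}$. Put $x^*=|x|^2x^{-1}$. Since $(cx)^*=x^*\bar c$ for $c\in D_e$, this map is linear on each component. It extends to an involution of $D$ with $D_t^*=D_{t^{-1}}$.

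\begin{lemma}[cf.\ \cite{BKR}]\label{lem:elementary}
If $h\ne e$, then $T$ is an elementary abelian $2$-group.
\end{lemma}

\begin{proof}
Central elements fixed by $\tau_0$ are real, so they have degree $e$. If $D_e$ is $\R$ or $\HH$, then $D=D_e\otimes C$, where the centralizer $C$ has support $T$ and one-dimensional components. Homogeneous elements $x\in C$ commute up to real roots of unity, so $x^2$ is central. Also $\tau_0(x)=\pm x$, so $x^2$ is real.

If $D_e\cong\C$, then $D_e$ is not central, since $K\cap D_e=\R$. Its centralizer has as support a subgroup $T'$ of index $2$. Let $w$ be homogeneous of degree outside $T'$. For $x$ of degree in $T'$, we have $wxw^{-1}=cx$ with $c\in D_e$ and $|c|=1$, whence $w^2xw^{-2}=\bar ccx=x$. Thus $w^2$ is central. Moreover, $\tau_0(w)=c'w$ with $c'\in D_e$, so $\tau_0(w^2)=|c'|^2w^2$, and $\tau_0^2=\mathrm{id}$ forces $|c'|=1$. Hence $w^2$ is real. It remains to note that $T\setminus T'$ generates $T$.
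\end{proof}

If $h\ne e$, there is thus a character $\chi\colon T\to\{\pm1\}$ with $\chi(h)=-1$. It acts on $D$ as a graded automorphism with $z\mapsto-z$. So the classification of such $D$ up to $K$-linear isomorphism is the same as the classification up to isomorphism, for which see \cite{BKR}. If $h=e$, then $D$ is a complex twisted group algebra, determined up to $K$-linear isomorphism by $T$ and its bicharacter.

We use multiplicities and signatures as in \cite{BKR}. Put $\kappa(x)=\dim_{D_e}V_x$ for $x\in G$. For each $t\in T$, fix $0\ne X_t\in D_t$, chosen with $\tau_0(X_t)=X_t$ whenever possible. If $t=g_0x^2\in T$, then $f_x=X_t^{-1}f$ is a nondegenerate $D_e$-valued form on $V_x$. It is hermitian for the involution $a\mapsto X_t^{-1}\tau_0(a)X_t$ of $D_e$ if $X_t$ is symmetric, and it is alternating bilinear otherwise. Let $\sigma(x)$ be its signature if it is hermitian for the standard conjugation of $D_e$. For all other $x\in G$, put $\sigma(x)=0$. By the classification of forms over $\R$, $\C$ and $\HH$, the numbers $\kappa(x)$ and $\sigma(x)$ determine $f_x$ up to isometry.

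\begin{prop}\label{prop:realiso}
Consider two $G$-gradings on $(B,\tau)$ for which $B$ is graded-simple. If they are $K$-linearly isomorphic, then so are their graded-division algebras. If they have the same $(D,\tau_0)$, then they are $K$-linearly isomorphic if and only if there are $g\in G$ and $\delta=\pm1$ such that
\[
g_0=g_0'g^2,\qquad\kappa'(xg)=\kappa(x),\qquad\sigma'(xg)=\delta\sigma(x)\qquad\text{for all }x\in G.
\]
\end{prop}

\begin{proof}
By \cite[Theorem 2.10]{EK}, a graded isomorphism is induced by a graded isomorphism $\psi_0\colon D\to D'$ and a $\psi_0$-semilinear bijection $\psi_1\colon V\to V'$ that is homogeneous of some degree. This gives the first assertion. Suppose $D=D'$ and $\psi_0$ is $K$-linear. Then $\psi_0=\Int(w)$, and $w$ may be replaced by any of its nonzero homogeneous components. The map $v\mapsto\psi_1(v)w$ is $D$-linear of some degree $g$ and induces the same isomorphism. It pulls $f'$ back to $cf$, where $c$ is central and $\tau_0(c)=c$, so $c\in\R^\times$. The conditions follow, with $\delta$ the sign of $c$.

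Conversely, after shifting $V$ and replacing $f$ by $\delta f$, we may assume that the invariants coincide. The submodule $V_xD$ depends only on the coset $xT$, and it is orthogonal to $V_yD$ unless $g_0xy\in T$. Two distinct cosets paired in this way give a hyperbolic summand, determined by $\kappa(x)$. A coset paired with itself gives a summand determined by $f_x$. So there is a graded $D$-linear isometry $V\to V'$.
\end{proof}

\begin{prop}\label{prop:realfine}
For every fine grading $\Gamma$ on a real algebra with unitary involution $(B,\tau)$, there is an automorphism $\Psi$ of $(B,\tau)$ that permutes the components of $\Gamma$ and satisfies $\Psi(z)=-z$.
\end{prop}

\begin{proof}
Suppose first that $B=R\times R^\op$ with $R$ graded. Write $R=M_k(D)$ for a graded-division algebra $D$ with support $T$. The $(T\times\Z^k)$-grading in which $E_{ij}\otimes D_t$ has degree $(t,\epsilon_i-\epsilon_j)$ refines the given one, so it has the same components. The anti-automorphism $X\mapsto(X^*)^t$ of $R$ inverts these degrees, and it induces the required $\Psi$.

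Now let $B=\End_D(V)$ as above. We claim that, for a suitable choice of $\tau_0$, there is an automorphism $\psi$ of $D$ with the following properties:
\begin{itemize}
\item[(i)] $\psi(z)=-z$, $\psi\tau_0=\tau_0\psi$, and $\psi(D_t)=D_{\alpha(t)}$ for some $\alpha\in\Aut(T)$;
\item[(ii)] for each homogeneous $x=\tau_0(x)\ne0$, there is a homogeneous $y$ with $\psi(x)=\tau_0(y)xy$.
\end{itemize}

\emph{Case $h\ne e$.} Let $\psi$ be the action of the character $\chi$ above. Then (i) holds, and (ii) requires proof only if $\psi(x)=-x$. If $z^2=1$, take $y=z$. If $z^2=-1$, we can choose $\tau_0=*$, by Lemma~\ref{lem:elementary}. Scale $x$ so that $|x|=1$; then $x^2=1$. The element $x$ is symmetric and not real, so it does not commute with some homogeneous $w$. Then $y=w-xwx$ is nonzero and homogeneous, and it anticommutes with $x$. After scaling to $|y|=1$, we get $y^*xy=-x$.

\emph{Case $h=e$, $K=\C$.} By \cite[Theorem 2.15]{EK}, the complex algebra $D$ has homogeneous generators $X_j,Y_j$ with the following defining relations: $X_jY_j=\zeta_jY_jX_j$ for a primitive $l_j$-th root of unity $\zeta_j$, all other pairs commute, and $X_j^{l_j},Y_j^{l_j}$ are nonzero scalars. The involution $\tau_0$ is antilinear on the one-dimensional components. So we can scale the generators to be fixed by $\tau_0$ and to have $l_j$-th powers $\pm1$. Then $X_j\mapsto X_j$, $Y_j\mapsto Y_j^{-1}$ defines an antilinear automorphism $\psi$ satisfying (i). A homogeneous element has the form $x=cXY$, where $c\in\C$, $X$ is a monomial in the $X_j$, and $Y$ is a monomial in the $Y_j$. If $x=\tau_0(x)=\bar cYX$, then $\psi(x)=cY^{-1}X=Y^{-1}xY^{-1}$. So (ii) holds with $y=Y^{-1}$, and the claim is proved.

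Choose a homogeneous basis $v_1,\dots,v_k$ of $V$ in which the Gram matrix $\Phi$ of $f$ is block diagonal, with $1\times1$ blocks $(x_i)$ and blocks $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then $B=M_k(D)$ and $\tau(X)=\Phi^{-1}X^\dagger\Phi$, where $X^\dagger=\tau_0(X)^t$. Let $\tilde G$ be the abelian group generated by $T$ and symbols $\gamma_0,\gamma_1,\dots,\gamma_k$, subject to $\gamma_0\gamma_i\gamma_j=\deg\Phi_{ij}$ whenever $\Phi_{ij}\ne0$. Giving $E_{ij}\otimes D_t$ the degree $\gamma_it\gamma_j^{-1}$ defines a $\tilde G$-grading on $(B,\tau)$. It refines $\Gamma$, by means of $\gamma_0\mapsto g_0$ and $\gamma_i\mapsto\deg v_i$, so it has the same components as $\Gamma$.

Let $y_i$ be given by (ii) for the blocks $(x_i)$, and let $y_i=1$ for the other indices. Put $Y=\operatorname{diag}(y_1,\dots,y_k)$ and $\Psi(X)=Y\psi(X)Y^{-1}$. Since $\psi(\Phi)=Y^\dagger\Phi Y$, the automorphism $\Psi$ commutes with $\tau$, and clearly $\Psi(z)=-z$. Let $s_i=\deg y_i$. For the blocks $(x_i)$ we have $\alpha(\deg x_i)=s_i^2\deg x_i$. Hence $\alpha$ extends to an endomorphism $\tilde\alpha$ of $\tilde G$ with $\gamma_0\mapsto\gamma_0$ and $\gamma_i\mapsto\gamma_is_i$. Now $\Psi(B_\gamma)\subseteq B_{\tilde\alpha(\gamma)}$ for all $\gamma\in\tilde G$. As $\Psi$ is bijective and the support is finite, $\Psi$ permutes the components.
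\end{proof}

\section{Gradings on forms of $Q(n)$}\label{se:main}

In the three theorems below, $\F$ is an arbitrary field and $Q$ is an arbitrary form of the Lie or Jordan superalgebra $Q(n)$, $n\ge2$. By Proposition~\ref{prop:forms}, the results of the previous sections apply to $Q$. For gradings $\Gamma$ on $Q^\bz$ and $\Delta$ on $Q^\bo$, we write $\Gamma\oplus\Delta$ for their direct sum.

\begin{thm}\label{th:extension}
The support of any group grading on $Q$ generates an abelian group. If $G$ is abelian and $\Gamma$ is a $G$-grading on $Q^\bz$ with distinguished element $h$, then $d\mapsto\Gamma\oplus\underline{\Gamma}^{[d]}$ is a bijection from $\{d\in G\mid d^2=h\}$ onto the set of $G$-gradings on $Q$ that extend $\Gamma$.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{prop:abelian}. By (A) and Theorem~\ref{th:aut}, a $G$-grading on $Q$ is a pair of morphisms $\eta\colon G^D\to\AAut(Q^\bz)$ and $d\colon G^D\to\Gm$ with $d^2=\eps\circ\eta$. It extends $\Gamma$ if and only if $\eta=\eta_\Gamma$, and the condition on $d\in G$ then reads $d^2=h$. The representation of $G^D$ on $Q^\bo$ is the one defining $\underline{\Gamma}$, multiplied by the character $d$. It corresponds to $\underline{\Gamma}^{[d]}$.
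\end{proof}

Let $\Aut^+(Q^\bz)$ be the group of all $\psi\in\Aut(Q^\bz)$ such that $\eps(\psi)$ is a square in $\F$. If $-1$ is a square in $\F$, in particular if $p=2$, this is the whole group $\Aut(Q^\bz)$. Otherwise it is the group of $K$-linear automorphisms of $(B,\tau)$, which has index at most $2$. By Theorem~\ref{th:aut}, it is exactly the image of $\Aut(Q)$ in $\Aut(Q^\bz)$.

\begin{thm}\label{th:iso}
Two $G$-gradings $\Gamma\oplus\underline{\Gamma}^{[c]}$ and $\Delta\oplus\underline{\Delta}^{[d]}$ on $Q$ are isomorphic if and only if $c=d$ and $\Gamma$ is isomorphic to $\Delta$ by means of an element of $\Aut^+(Q^\bz)$.
\end{thm}

\begin{proof}
Conjugation by $(\psi,\lambda)\in\Aut(Q)$ takes the pair $(\eta_\Gamma,c)$ to $(\psi\eta_\Gamma\psi^{-1},c)$. Now apply (A).
\end{proof}

Following \cite{BDHK}, let $G[h^{1/2}]$ be the abelian group obtained by adjoining to $G$ an element $h^{1/2}$ with square $h$. If $h=e$, it is $G\times\Z_2$.

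\begin{thm}\label{th:fine}
For a fine grading $\Gamma$ on $Q^\bz$ with universal group $G$, the grading $\tilde\Gamma=\Gamma\oplus\underline{\Gamma}^{[h^{1/2}]}$ on $Q$ is fine, with universal group $G[h^{1/2}]$. Every fine grading on $Q$ arises in this way from a unique $\Gamma$. The gradings $\tilde\Gamma$ and $\tilde\Delta$ are equivalent if and only if $\Gamma$ is equivalent to $\Delta$ by means of an element of $\Aut^+(Q^\bz)$.
\end{thm}

\begin{proof}
Let $\pi\colon\AAut(Q)\to\AAut(Q^\bz)$ be the restriction. If $\bS=G^D$ is a diagonalizable subgroupscheme of $\AAut(Q^\bz)$, then Theorem~\ref{th:aut} gives
\[
\pi^{-1}(\bS)=\{(\chi,\lambda)\in G^D\times\Gm\mid\lambda^2=\chi(h)\}=G[h^{1/2}]^D.
\]
This group scheme is diagonalizable, and $\pi$ maps it onto $\bS$, because $G$ embeds in $G[h^{1/2}]$. The image under $\pi$ of a diagonalizable subgroupscheme is also diagonalizable. Therefore, taking images and preimages gives mutually inverse bijections between the maximal diagonalizable subgroupschemes on the two sides. These bijections match conjugation by $\varphi\in\Aut(Q)$ with conjugation by $\pi(\varphi)$. The grading defined by $\pi^{-1}(\bS)$ is $\tilde\Gamma$, so the theorem follows from (B).
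\end{proof}

We now make these results explicit for algebraically closed fields and for $\R$.

\begin{cor}\label{cor:closed}
Let $\F$ be algebraically closed, $G$ abelian and $n\ge2$.
\begin{enumerate}
\item If $p\ne2$, then the $G$-gradings and the fine gradings on the Lie superalgebra $Q(n)$ have the same classification as those on the Jordan superalgebra $Q(n+1)$, which is given in \cite{BDHK}. This holds also when $p\mid n+1$.
\item If $p=2$, then the isomorphism classes of $G$-gradings on the Lie or Jordan superalgebra $Q(n)$ correspond bijectively to the quadruples $(T,\beta,\kappa,d)$, with $(T,\beta,\kappa)$ as in Section~\ref{se:even} and $d^2=e$, modulo translations of $\kappa$ and the substitution $(\beta,\kappa)\mapsto(\beta^{-1},\kappa^-)$. Up to equivalence, there is exactly one fine grading for each isomorphism class of abelian groups $P$ whose order is an odd divisor of $m$, and there are no others. Its universal group is $P\times P\times\Z^{m/|P|-1}\times\Z_2$.
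\end{enumerate}
\end{cor}

\begin{proof}
In (1), the two automorphism group schemes are isomorphic by Proposition~\ref{prop:even} and Theorem~\ref{th:aut}. For (2), combine Proposition~\ref{prop:two} with the three theorems above.
\end{proof}

\begin{cor}\label{cor:real}
Let $Q$ be a real form of the Lie or Jordan superalgebra $Q(n)$, $n\ge2$, with associated algebra $(B,\tau)$, and let $G$ be abelian.
\begin{enumerate}
\item A complete system of invariants of a $G$-grading on $Q$ consists of the element $d$ together with the following data: the isomorphism class of the graded algebra $R$, if $B=R\times R^\op$ with $R$ graded, and the invariants of Proposition~\ref{prop:realiso} otherwise.
\item The map $\Gamma\mapsto\tilde\Gamma$ induces a bijection between the equivalence classes of fine gradings on $Q^\bz$ and on $Q$. Hence the latter are given by the classification of fine gradings on $(B,\tau)$ in \cite{EKR}.
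\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Theorems~\ref{th:extension} and~\ref{th:iso}. For (2), suppose that $\psi$ is an equivalence from $\Gamma$ to $\Delta$ with $\eps(\psi)=-1$. Let $\Psi$ be given by Proposition~\ref{prop:realfine} for $\Gamma$. Then $\psi\Psi$ is an equivalence from $\Gamma$ to $\Delta$ that lies in $\Aut^+(Q^\bz)$, and Theorem~\ref{th:fine} applies.
\end{proof}

Finally, the group $\Aut^+(Q^\bz)$ cannot be replaced by $\Aut(Q^\bz)$ in either Theorem~\ref{th:iso} or Theorem~\ref{th:fine}, even for the split form.

\begin{ex}\label{ex:fail}
Let $Q$ be split with $m=3$. Over $\R$, the $\Z$-gradings on $M_3$ induced by the degrees $(0,0,1)$ and $(0,1,1)$ of a basis of $\R^3$ are anti-isomorphic but not isomorphic. They give isomorphic gradings on $Q^\bz$ whose extensions to $Q$, with $d$ trivial, are not isomorphic.

Now let $\F=\mathbb{Q}(\omega)$, where $\omega$ is a primitive cube root of unity; note that $-1$ is not a square in $\F$. The algebra with generators $X,Y$ and relations $X^3=2$, $Y^3=3$, $XY=\omega YX$ is isomorphic to $M_3(\F)$, because $3$ is the norm of $1+\sqrt[3]{2}$. Its $\Z_3^2$-grading by the lines $\F X^aY^b$ induces a grading $\Gamma$ on $Q^\bz$ with one-dimensional components, so $\Gamma$ is fine. An automorphism of $Q^\bz$ with $\eps=-1$ that permutes these components would come from an anti-automorphism $\rho$ of $M_3(\F)$ that permutes the lines. We have $(X^aY^b)^3=2^a3^b$, and $2$ and $3$ are independent in $\F^\times/(\F^\times)^3$. Hence $\rho(X)\in\F X$ and $\rho(Y)\in\F Y$, which gives $YX=\omega XY$, a contradiction. Consequently, if $\Delta$ is the image of $\Gamma$ under an automorphism with $\eps=-1$, then $\Gamma$ and $\Delta$ are equivalent, but $\tilde\Gamma$ and $\tilde\Delta$ are not.
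\end{ex}

\end{document}
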